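\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{indentfirst}

\newcommand{\Tr}{{\rm Tr}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}

\begin{document}

\title{Exact transport moments of chaotic cavities with arbitrary tunnel barriers in all Dyson classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute all transport moments of a chaotic cavity with tunnel barriers in both leads. The numbers of channels are arbitrary, every channel may have its own reflection probability, and the Dyson index may be $1$, $2$ or $4$. The average of any Jack polynomial of the transmission matrix is expressed as a single convergent sum over partitions, weighted by squared products of contents. The formula follows rigorously from the Poisson kernel. It contains the semiclassical series of Bento and Novaes, which concerns one uniform barrier and broken time-reversal symmetry. As an application we prove the conjecture of Oliveira, Bento and Novaes that hook moments are polynomials in the reflection probability when the two barriers are equal.
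\end{abstract}

\section{Introduction}

We study the current through a ballistic chaotic cavity attached to two leads, which carry $N_1$ and $N_2$ open channels. If electrons remain inside for much longer than the Ehrenfest time, the statistics of the current depends only on the contacts and on the Dyson index $\beta$. This index is $2$ when time-reversal symmetry is broken. Otherwise it is $1$ or $4$, according to whether spin is conserved. The mean and variance of the conductance, the shot noise and all higher statistics are averages of symmetric polynomials in the transmission eigenvalues, known as transport moments \cite{review}.

In random matrix theory (RMT), a cavity with ideal contacts is described by a circular ensemble. Its transport moments are known for any number of channels, through integrals of Selberg type \cite{novaes08,kss}.

Tunnel barriers replace the circular ensemble by the Poisson kernel \cite{brouwer}, which is much harder to handle. Brouwer and Beenakker solved the case of single-channel leads \cite{BB94} and developed an expansion for many channels \cite{BB96}. Supersymmetry gives exact integrals for second-order and some fourth-order averages of scattering amplitudes \cite{vwz,davis}. When one lead is ideal, the distribution of reflection eigenvalues is known \cite{kanz1,kanz2}, and it has been used to expand the moments for $\beta=2$ in terms of Littlewood--Richardson coefficients \cite{perez}.

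A second line of work is semiclassical. Bento and Novaes \cite{BN} inserted the diagrammatic rules for barriers \cite{whitney,kuipers} into the matrix model of \cite{matrix}. They found a remarkably simple series for all moments, assuming $\beta=2$, a uniform barrier in one lead and none in the other. They checked its first orders against RMT. Oliveira, Bento and Novaes \cite{OBN,OBN2} then allowed a uniform barrier in each lead. They obtained the mean conductance for $\beta=1,2$, but higher moments only for $\beta=2$ and equal barriers. Three terminals were treated in \cite{three}, again with only the mean conductance for $\beta=1$. The subject is reviewed in \cite{fs,novaesrev}, and recent exact results for time delays with a barrier can be found in \cite{araujo}.

To our knowledge, then, no formula for general transport moments is available when the two barriers differ, or when both are present in a time-reversal invariant system. Here we derive one, Eq.~(\ref{main}). It holds for $\beta=1,2,4$, for all channel numbers and for arbitrary channel-dependent barriers in both leads. It is as simple in structure as the series of Bento and Novaes, and it converges whenever no channel is completely closed.

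The moments turn out to be derivatives of one hypergeometric function, evaluated at a block triangular matrix. For $\beta=2$ this is elementary. For $\beta=1,4$ we prove it by passing to an auxiliary matrix integral, whose dimension is finally sent to zero as in \cite{matrix,BN}.

\section{Transport Moments}

\subsection{Definitions}

Let $M=N_1+N_2$, $N=\min(N_1,N_2)$ and
\be \theta=\beta/2,\qquad c=\theta(M-1)+1.\ee
We write the scattering matrix as $S=\begin{pmatrix} r&t'\\ t&r'\end{pmatrix}$. The transmission matrix is $T=t^\dagger t$, the conductance is $g=\Tr\,T$ and the shot noise is $\Tr(T-T^2)$. For quaternion matrices, $\Tr$, $\det$ and all other symmetric functions count each Kramers pair of eigenvalues once.

A partition $\lambda$ has size $|\lambda|$, length $\ell(\lambda)$ and transpose $\lambda'$. We denote by $K_\lambda$ the Jack polynomials of parameter $1/\theta$ \cite{macdonald}, normalized by $e^{\Tr X}=\sum_\lambda K_\lambda(X)$. They have nonnegative coefficients, and they vanish when $\ell(\lambda)$ exceeds the number of variables. For $\beta=1$ they are zonal polynomials. For $\beta=2$ we have $K_\lambda=d_\lambda s_\lambda/|\lambda|!$, with $s_\lambda$ a Schur function and $d_\lambda$ the number of standard tableaux of shape $\lambda$.

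The $K_\lambda$ form a basis of the symmetric polynomials, so the averages $\langle K_\mu(T)\rangle$ with $\ell(\mu)\le N$ determine all transport moments. For example,
\be\label{low} g^2=2\left(K_{(2)}+K_{(1,1)}\right),\qquad \Tr\,T^2=2\left(K_{(2)}-\theta K_{(1,1)}\right).\ee
Throughout, $\mu$ is such a partition and $n=|\mu|$.

Let $\tilde K_\lambda$ be the Jack polynomials with $\theta$ replaced by $1/\theta$. The two Cauchy identities are
\be\label{cauchy} \prod_{a,j}(1-y_ax_j)^{-\theta}=\sum_\lambda K_\lambda(y)K^*_\lambda(x),\qquad \prod_{a,j}(1-y_ax_j)=\sum_\lambda \epsilon_\lambda K_\lambda(y)\tilde K_{\lambda'}(x).\ee
The first defines $K^*_\lambda$, a multiple of $K_\lambda$. In the second, the $\epsilon_\lambda$ are nonzero constants.

The box $(i,j)$ of a Young diagram has content $j-1-\theta(i-1)$. For $\nu\supset\mu$ we put
\be [z]_{\nu/\mu}=\prod_{(i,j)\in\nu/\mu}\big(z+j-1-\theta(i-1)\big),\qquad t_{\nu/\mu}=[0]_{\nu/\mu},\ee
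and $[z]_\nu=[z]_{\nu/\emptyset}$. Note that $t_{\nu/\mu}=0$ if $\nu/\mu$ has a box of zero content. We also need the positive number
\be \omega_\mu=K_\mu(1^{N_1})\,[\theta N_2]_\mu,\ee
which is symmetric in $N_1$ and $N_2$.

Finally, let $w$ be an $N_2\times N_1$ matrix which is real, complex or quaternion for $\beta=1,2,4$. Let $\nabla$ be half the gradient with respect to its real components, so that $\nabla$ acts on $e^{2{\rm Re}\Tr\, w^\dagger B}$ as multiplication by $B$. Then $K_\mu(\nabla^\dagger\nabla)$ is a differential operator of order $2n$ with constant coefficients. It is known \cite{james,gross} that
\be \int dU_1dU_2\, e^{2{\rm Re}\Tr\, w^\dagger U_2BU_1}=\sum_{\ell(\lambda)\le N}\frac{K_\lambda(w^\dagger w)K_\lambda(B^\dagger B)}{\omega_\lambda},\ee
where $U_1,U_2$ are Haar distributed orthogonal, unitary or symplectic matrices. Applying $K_\mu(\nabla^\dagger\nabla)$ to both sides gives
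\be\label{capelli} K_\mu(\nabla^\dagger\nabla)K_\lambda(w^\dagger w)\big|_{w=0}=\omega_\mu\delta_{\mu\lambda}.\ee

\subsection{Random matrix theory}

Let $S_0$ be drawn from the circular ensemble of index $\beta$ and dimension $M$. With ideal contacts $S=S_0$, and Kadell's integral \cite{kadell} gives
\be\label{ideal} \langle K_\mu(T)\rangle=\frac{\omega_\mu}{[c]_\mu}.\ee

Now give each channel a reflection probability in $[0,1)$, and collect these numbers in the diagonal matrix $\gamma=\gamma_1\oplus\gamma_2$, with one block for each lead. Put $\Gamma=1-\gamma=\Gamma_1\oplus\Gamma_2$ and $A=\gamma^{1/2}=A_1\oplus A_2$. The scattering matrix becomes
\be\label{mobius} S=-A+\Gamma^{1/2}S_0(1-AS_0)^{-1}\Gamma^{1/2},\ee
which is distributed according to the Poisson kernel \cite{brouwer}. We write $h=\det(1-AS_0)$.

The hypergeometric function we need is
\be \Phi_k(Y)={}_2F_1(-k,-k;c;Y)=\sum_{\ell(\nu)\le M}\frac{[-k]_\nu^2}{[c]_\nu}K_\nu(Y),\ee
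where $Y$ is $M\times M$. For a positive integer $k$ it is a polynomial. If $W$ is any matrix with the symmetry of $S_0$ (symmetric for $\beta=1$, self-dual for $\beta=4$), then \cite{FK90}
\be\label{FK} \left\langle|\det(1-W^\dagger S_0)|^{2k}\right\rangle=\Phi_k(WW^\dagger).\ee

\section{Matrix model with two tunnel barriers}

\subsection{Broken time-reversal symmetry}

Consider the triangular matrix
\be\label{Z} Z=\begin{pmatrix}A_1&0\\ b&A_2\end{pmatrix},\qquad b=\Gamma_2^{1/2}\,w\,\Gamma_1^{1/2}.\ee
For $\beta=2$ we may take $W=Z$ in (\ref{FK}). Factoring out $1-AS_0$ and using (\ref{mobius}), we find
\be \det(1-Z^\dagger S_0)=h\,\det(1-w^\dagger t).\ee
We have $\det(1-w^\dagger t)^k=\sum_\lambda[-k]_\lambda K_\lambda(w^\dagger t)$. By Schur orthogonality, the average of its squared modulus over $w\to U_2wU_1$ is $\sum_\lambda[-k]_\lambda^2K_\lambda(w^\dagger w)K_\lambda(T)/\omega_\lambda$. This average does not affect the result of applying $K_\mu(\nabla^\dagger\nabla)$ at $w=0$, so (\ref{capelli}) gives
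\be\label{key} K_\mu(\nabla^\dagger\nabla)\,\Phi_k(ZZ^\dagger)\big|_{w=0}=[-k]_\mu^2\left\langle|h|^{2k}K_\mu(T)\right\rangle.\ee

With time-reversal symmetry this argument fails, because $Z$ is neither symmetric nor self-dual. We now show that (\ref{key}) is nevertheless true for $\beta=1,4$, with $w$ real or quaternion, for every integer $k\ge\mu_1$.

\subsection{Including time-reversal symmetry}

Let $X$ be a $k\times k$ hermitian matrix, quaternion if $\beta=1$ and real if $\beta=4$. We give it the probability density proportional to $[\det X\det(1-X)]^{1/\theta-1}$ on $0<X<1$, and denote the average by $\langle\cdot\rangle_x$. Its eigenvalues have density proportional to
\be\label{weight} |\Delta(x)|^{2/\theta}\prod_{j=1}^k[x_j(1-x_j)]^{1/\theta-1},\ee
where $\Delta$ is the Vandermonde. Such dual integrals are familiar from the color-flavor transformation \cite{zirnbauer}. Let $\J_\eta(x)$, $\ell(\eta)\le k$, be the monic Jacobi polynomials for this weight. They are an orthogonal basis of the symmetric polynomials, and the part of highest degree of $\J_\eta$ is a multiple of $\tilde K_\eta$ \cite{koornwinder}.

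For a matrix $Y$ of any size, define $F_Y$ and $f_\eta(Y)$ by
\be\label{F} F_Y(x)=\prod_{j=1}^k\det(1-x_jY)=\sum_\eta f_\eta(Y)\J_\eta(x).\ee
The $f_\eta$ are symmetric polynomials in the eigenvalues of $Y$, and zero eigenvalues do not affect them. They are given by Mimachi's dual Cauchy identity \cite{mimachi}. If $Y$ is $L\times L$, then $f_\eta(Y)=0$ for $\eta_1>L$, and otherwise
\be\label{mim} f_\eta(Y)=(-1)^{|\eta|}\det(Y)^k\,\mathcal{I}_{\hat\eta}(Y^{-1}),\qquad \hat\eta=(k-\eta'_L,\ldots,k-\eta'_1).\ee
Here the $\mathcal I_\lambda(u)$ are the monic Jacobi polynomials for the weight $|\Delta(u)|^\beta$ on $[0,1]^L$. In particular, the $f_\eta$ with $\eta_1\le L$ are linearly independent.

These functions behave simply when a barrier is added. Take a lead with $L$ channels and reflection block $r$, and put $T=1-r^\dagger r$. A barrier $A_i$ in this lead changes $r$ into
\be \hat r=-A_i+\Gamma_i^{1/2}r(1-A_ir)^{-1}\Gamma_i^{1/2},\ee
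and the new transmission matrix $\hat T=1-\hat r^\dagger\hat r$ satisfies
\be\label{detT} \det\hat T=\frac{\det\Gamma_i\,\det T}{|\det(1-A_ir)|^2}.\ee
The map $r\mapsto\hat r$ is an isometry of the symmetric space of symmetric, or self-dual, matrices with $\|r\|<1$. It sends $0$ to $-A_i$. The rotations about $0$ are $r\to UrU^T$, with $U$ unitary and $U^T$ replaced by the dual for $\beta=4$.

In the variables $u=T^{-1}$ the radial measure of this space is $|\Delta(u)|^\beta du$, and $\mathcal I_\lambda(T^{-1})/\mathcal I_\lambda(1^L)$ is a zonal spherical function \cite{heckman}. Spherical functions obey the product formula \cite{helgason}: the average of their value at $\hat r$ over rotations of $r$ is the product of their values at $-A_i$ and at $r$. (This property also underlies the theory of disordered wires \cite{huffmann}.) Together with (\ref{mim}) and (\ref{detT}) it gives
\be\label{product} \int dU\,|\det(1-A_ir)|^{2k}f_\eta(\hat T)=\frac{f_\eta(\Gamma_i)f_\eta(T)}{f_\eta(1^L)}.\ee
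By continuity this remains true when $\|r\|=1$.

We insert the barrier of lead 2 first, and then that of lead 1. Taking a Schur complement shows that $h$ is the product of the two corresponding factors $\det(1-A_ir)$. The circular ensemble is invariant under independent rotations in the two leads. We may therefore apply (\ref{product}) to lead 1 and then to lead 2, which yields
\be\label{E} E(x):=\left\langle|h|^{2k}F_T(x)\right\rangle=\sum_{\eta_1\le N}e_\eta\, f_\eta(\Gamma_1)f_\eta(\Gamma_2)\J_\eta(x),\ee
with constants $e_\eta$ that do not depend on the barriers.

To find them we use Kaneko's integral \cite{kaneko}. After a Pfaff transformation it states that, for $M\times M$ matrices $Y$,
\be\label{kaneko} \Phi_k(Y)=\frac{1}{\mathcal Z}\langle F_{1-Y}\rangle_x,\qquad \mathcal Z=\langle F_{1^M}\rangle_x.\ee
By (\ref{FK}) we have $E(0)=\Phi_k(\gamma)=\langle F_{\Gamma_1}F_{\Gamma_2}\rangle_x/\mathcal Z$. We expand both factors as in (\ref{F}) and compare with (\ref{E}). Linear independence of the $f_\eta$ gives
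\be\label{eeta} \langle\J_\eta^2\rangle_x=\mathcal Z\,e_\eta\,\J_\eta(0),\qquad \eta_1\le N.\ee

\subsection{Exact calculation}

By (\ref{kaneko}), the left side of (\ref{key}) is a derivative of $\langle F_{1-ZZ^\dagger}\rangle_x$. With $\sigma_j=\sqrt{x_j(1-x_j)}$ we have
\be\label{block} F_{1-ZZ^\dagger}(x)=\prod_{j=1}^k\det\begin{pmatrix}1-x_j\Gamma_1& i\sigma_j b^\dagger\\ i\sigma_j b&1-x_j\Gamma_2\end{pmatrix}.\ee
Indeed, the $j$th matrix and $1-x_j+x_jZZ^\dagger$ have the same upper left block and the same Schur complement, $1-x_j\Gamma_2+\sigma_j^2\,b(1-x_j\Gamma_1)^{-1}b^\dagger$.

Derivatives with respect to $w$ can be traded for derivatives with respect to $X$. We regard symmetric polynomials $F,G$ in the $x_j$ as invariant functions of $X$, and define
\be\label{B} \B_\kappa(F,G)(X)=\tilde K_\kappa(\sigma\partial_1\sigma\partial_2)\,F(X_1)G(X_2)\big|_{X_1=X_2=X}.\ee
Here $\partial_i$ is the matrix gradient with respect to $X_i$, and $\sigma=\sqrt{X(1-X)}$ is not differentiated. In what follows, $C$ stands for constants that do not depend on the barriers, on $x$ or on $\eta$. We show in Appendix A that
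\be\label{trade} K_\mu(\nabla^\dagger\nabla)F_{1-ZZ^\dagger}\big|_{w=0}=C\,\B_{\mu'}(F_{\Gamma_1},F_{\Gamma_2}).\ee

The crucial fact, proved in Appendix B, is that the average of $\B_\kappa$ is diagonal in the Jacobi basis:
\be\label{diag} \langle\B_\kappa(\J_\eta,\J_\zeta)\rangle_x=\delta_{\eta\zeta}\,\Lambda_\eta\langle\J_\eta^2\rangle_x,\qquad \Lambda_\eta\,\J_\eta(0)=C\,[\tilde K_\kappa]\J_\eta.\ee
The symbol $[\tilde K_\kappa]F$ denotes the coefficient of $\tilde K_\kappa$ in the Jack expansion of $F$.

Using (\ref{kaneko}), (\ref{trade}) and (\ref{diag}), and then (\ref{eeta}) and (\ref{E}), we obtain
\begin{align}
K_\mu(\nabla^\dagger\nabla)\Phi_k(ZZ^\dagger)\big|_{w=0}&=C\sum_\eta f_\eta(\Gamma_1)f_\eta(\Gamma_2)\Lambda_\eta\langle\J_\eta^2\rangle_x\nonumber\\
&=C\sum_\eta e_\eta f_\eta(\Gamma_1)f_\eta(\Gamma_2)\,[\tilde K_{\mu'}]\J_\eta=C\,[\tilde K_{\mu'}]E.
\end{align}
By the second identity in (\ref{cauchy}), the last expression is $C\langle|h|^{2k}K_\mu(T)\rangle$.

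The constant is fixed by ideal contacts. At $\gamma=0$ the left side is $[-k]_\mu^2\,\omega_\mu/[c]_\mu$ by (\ref{capelli}), while the average is $\omega_\mu/[c]_\mu$ by (\ref{ideal}). Hence $C=[-k]_\mu^2$, and (\ref{key}) holds in all three classes.

\subsection{Taking $k$ to zero}

Define
\be\label{G} G_{\nu\mu}=K_\mu(\nabla^\dagger\nabla)K_\nu(ZZ^\dagger)\big|_{w=0}.\ee
We show in Appendix C that this is a polynomial in the reflection probabilities, that it vanishes unless $\nu\supset\mu$, and that it has no terms of degree less than $|\nu|-n$. For integers $k\ge\mu_1$ we can divide (\ref{key}) by $[-k]_\mu^2\neq0$ and get
\be\label{kfam} \left\langle|h|^{2k}K_\mu(T)\right\rangle=\sum_{\nu\supset\mu,\ \ell(\nu)\le M}\frac{[-k]_{\nu/\mu}^2}{[c]_\nu}\,G_{\nu\mu}.\ee

Replace $A$ by $sA$ and expand in powers of $s$. On the left, each coefficient is a polynomial in $k$. The same is true on the right, since each order receives contributions from finitely many $\nu$. These polynomials agree at infinitely many integers, so they also agree at $k=0$.

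At $k=0$ both sides are analytic in the disc $|s|<1/\|A\|$, which contains $s=1$. For the left side this is clear from (\ref{mobius}). For the right side it follows from the bound in Appendix C. We arrive at our main result,
\be\label{main} \boxed{\ \langle K_\mu(T)\rangle=\sum_{\substack{\nu\supset\mu\\ \ell(\nu)\le M}}\frac{t_{\nu/\mu}^2}{[\theta(M-1)+1]_\nu}\;K_\mu(\nabla^\dagger\nabla)K_\nu(ZZ^\dagger)\Big|_{w=0}\ }\ee
with $Z$ given by (\ref{Z}). It holds for $\beta=1,2,4$, all $N_1,N_2$ and all reflection probabilities in $[0,1)$. The series converges absolutely: the terms with $|\nu|=m$ contribute $O(\rho^m)$ for every $\rho>\|\gamma\|$.

\section{Simplification}

\subsection{Moments of low order}

Suppose that the corner is the only box of $\mu$ with zero content. This is so for all $n\le3$ if $\beta=2$, and for all $n\le5$ if $\beta=1,4$. Then $t_{\nu/\mu}=t_{\nu/(1)}/t_{\mu/(1)}$, and all these moments are derivatives of one function:
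\be \langle K_\mu(T)\rangle=\frac{K_\mu(\nabla^\dagger\nabla)\Psi(ZZ^\dagger)|_{w=0}}{t_{\mu/(1)}^2},\qquad \Psi=\sum_{1\le\ell(\nu)\le M}\frac{t_{\nu/(1)}^2}{[c]_\nu}K_\nu.\ee
Only hooks contribute to $\Psi$ for $\beta=2$. For $\beta=1$ the contributing partitions are those with $\nu_3\le1$, and for $\beta=4$ their transposes. So $\Psi$ is at most a triple sum, whatever the number of channels.

Let $D_m=\Tr(\nabla^\dagger\nabla)^m$, acting on $\Psi(ZZ^\dagger)$ at $w=0$. From (\ref{low}) we find $\langle g\rangle=D_1\Psi$ and
\be \langle g^2\rangle=\frac{(\theta^2-\theta+1)D_1^2+(\theta-1)D_2}{\theta^2}\,\Psi,\qquad \langle\Tr\,T^2\rangle=\frac{(\theta-1)D_1^2+D_2}{\theta}\,\Psi.\ee
These give the conductance variance and the shot noise for arbitrary barriers.

\subsection{Uniform barriers}

Let $\gamma_1$ and $\gamma_2$ now be numbers. For a scalar $z$, a Schur complement gives
\be \det(1-zZZ^\dagger)=(1-\gamma_1z)^{N_1}(1-\gamma_2z)^{N_2}\det\big(1-\phi(z)w^\dagger w\big),\ee
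where $\phi(z)=\Gamma_1\Gamma_2z/[(1-\gamma_1z)(1-\gamma_2z)]$. We raise this to the power $-\theta$ and take the product over the eigenvalues $z$ of an auxiliary matrix $X$. Then (\ref{cauchy}) and (\ref{capelli}) lead to
\be\label{gen} \sum_\nu G_{\nu\mu}K^*_\nu(X)=\omega_\mu\,\frac{K^*_\mu(\phi(X))}{\det(1-\gamma_1X)^{\theta N_1}\det(1-\gamma_2X)^{\theta N_2}}.\ee
No differentiation is left. In the cases treated in \cite{BN,OBN}, the right side is the barrier-dependent part of the integrand of the semiclassical matrix model. Equation (\ref{gen}) supplies it for all moments and all three classes.

If the second lead is ideal, then $K_\nu(ZZ^\dagger)=K_\nu(\gamma_1+\Gamma_1w^\dagger w)$. The generalized binomial coefficients are defined by $K_\nu(1+y)/K_\nu(1^{N_1})=\sum_\mu\binom{\nu}{\mu}K_\mu(y)/K_\mu(1^{N_1})$, so
\be\label{one} \langle K_\mu(T)\rangle=\Gamma_1^n\,[\theta N_2]_\mu\sum_{\substack{\nu\supset\mu\\ \ell(\nu)\le N_1}}\gamma_1^{|\nu|-n}\binom{\nu}{\mu}\frac{t_{\nu/\mu}^2}{[c]_\nu}K_\nu(1^{N_1}).\ee
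For $\beta=2$ we have $\binom{\nu}{\mu}=\binom{|\nu|}{n}d_\mu d_{\nu/\mu}/d_\nu$, where $d_{\nu/\mu}$ counts standard skew tableaux \cite{OO}. Then (\ref{one}) is exactly the series of Bento and Novaes \cite{BN}. Their condition on Durfee squares is the condition $t_{\nu/\mu}\ne0$.

As a check with two barriers and any $\beta$, take $N_1=N_2=1$. Then $ZZ^\dagger$ has trace $\tau=\gamma_1+\gamma_2+\Gamma_1\Gamma_2|w|^2$ and determinant $\gamma_1\gamma_2$, and $G_{\nu,(n)}=\omega_{(n)}(\Gamma_1\Gamma_2)^n\partial_\tau^nK_\nu$. The terms of second order come from
\be \partial_\tau^nK_{(n+2)}=\frac{\tau^2}{2}-\frac{\gamma_1\gamma_2}{n+\theta+1},\qquad \partial_\tau^nK_{(n+1,1)}=\frac{\gamma_1\gamma_2}{n+\theta+1}.\ee
According to (\ref{main}), the coefficient of $\gamma_1\gamma_2$ in $\langle T^n\rangle/(\Gamma_1\Gamma_2)^n$ is therefore
\be \frac{\theta n^2\,[n(n+1)+\theta(\theta+1)]}{(n+\theta)(n+\theta+1)(n+\theta+2)}.\ee
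On the other hand $T=\Gamma_1\Gamma_2T_0/|h|^2$, where the ideal transmission $T_0$ has density $\theta T_0^{\theta-1}$. Expanding this directly gives $n^2\langle T_0^n[(n+1)(1-T_0)-1]^2\rangle$, which is the same number.

\subsection{Equal barriers}

Take $\beta=2$ and $\gamma_1=\gamma_2=\gamma$. Let $\mu=(p+1,1^q)$ be a hook, so that $n=p+q+1$ and $M\ge2q+2$. On the basis of computer calculations, it was conjectured in \cite{OBN} that $\langle s_\mu(T)\rangle$ is a polynomial in $\gamma$ containing only the powers $\gamma^m$ with
\be\label{conj} 0\le m\le n\qquad\text{or}\qquad M-q\le m\le M+n-q-1.\ee
The case $n=1$ was treated in \cite{OBN2}. We prove the general statement.

Only hooks $\nu=(i+1,1^j)$ contribute to (\ref{main}). Together with (\ref{gen}) this gives
\be \langle s_\mu(T)\rangle=\frac{[N_1]_\mu[N_2]_\mu}{(p!\,q!)^2}\sum_{i\ge0}\sum_{j=0}^{M-1}\frac{i!\,j!\,(M-j-1)!}{(M+i)!\,(i+j+1)}H_{ij},\ee
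where $H_{ij}$ is the coefficient of $s_\nu(X)$ in $\det(1-\gamma X)^{-M}s_\mu(\phi(X))$. The specialization $\Tr X^m=x^m-y^m$ sends $s_\nu$ to $(x-y)x^i(-y)^j$, and it annihilates Schur functions of shapes that contain $(2,2)$. Hence
\be \sum_{i,j}H_{ij}x^i(-y)^j=(1-\gamma)^{2n}(1-\gamma^2xy)\,x^p(-y)^q\,\frac{(1-\gamma y)^{M-2q-2}}{(1-\gamma x)^{M+2p+2}}.\ee
Using the binomial theorem and collecting terms with $i+j+1=m$, we get
\be\label{hook} \langle s_\mu(T)\rangle=\frac{[N_1]_\mu[N_2]_\mu(M-2q-2)!}{(p!\,q!)^2(M+2p+1)!}\,(1-\gamma)^{2n}\sum_{m\ge1}\frac{\Sigma(m,\min(m,M))}{m}\gamma^{m-n}.\ee
Here $\Sigma(m,L)=\sum_{j=0}^{L-1}V(m-1-j,j)$, with
\begin{align} V(i,j)={}&\big[(M+i+p+1)(M-j-q-1)+(i-p)(j-q)\big]\nonumber\\
&\times\prod_{l=0}^{p-1}(i-l)(M+1+i+l)\prod_{l=0}^{q-1}(j-l)(M-1-j-l).\end{align}

The bracket is linear in $i$ and $j$, so $\Sigma$ is a polynomial of total degree at most $2n$. Clearly $\Sigma(0,0)=0$. We also have $\Sigma(0,M)=0$. Indeed, at $i=-1-j$ the bracket equals $(M+p-q)(M-1-2j)$, which is odd under $j\to M-1-j$, while both products are even. Therefore
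\be P(m)=\frac{\Sigma(m,m)}{m},\qquad Q(m)=\frac{\Sigma(m,M)-\Sigma(m,m)}{m}\ee
are polynomials of degree less than $2n$.

The function $V$ vanishes at integers with $0\le i<p$, with $0\le j<q$, or with $M-q\le j<M$. It follows that $P(m)=0$ for $1\le m<n$, and that $Q(m)=0$ for the $n$ values $M-q\le m\le M+p$. The sum in (\ref{hook}) is thus
\be\label{split} \sum_{m\ge1}P(m)\gamma^{m-n}+\sum_{m\ge M-q}Q(m)\gamma^{m-n}.\ee

For any polynomial $P$ of degree less than $2n$, the function $(1-\gamma)^{2n}\sum_{m\ge m_0}P(m)\gamma^{m-m_0}$ is a polynomial of degree less than $2n$. Taking the initial zeros into account, the first sum in (\ref{split}) produces only the powers $0,\ldots,n$. The second produces only the powers $M-q,\ldots,M-q+n-1$. This proves (\ref{conj}).

For $n=1$ we have $\Sigma(m,\min(m,M))/m=M^2-\min(m,M)$, and we recover the result of \cite{OBN,OBN2},
\be \langle g\rangle=\frac{N_1N_2}{M(M^2-1)}\left(M^2-1-M^2\gamma+\gamma^M\right).\ee

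\section{Conclusion}

We have obtained every transport moment of a two-terminal chaotic cavity with arbitrary tunnel barriers, in the three Dyson classes, as a single convergent sum over partitions. The squared content product found semiclassically by Bento and Novaes is the same for all barriers, and it keeps its form in every class. The barriers enter only through the triangular matrix (\ref{Z}). The formula includes the terms that are exponentially small in $M$, and it proves the conjectured structure of the hook moments for equal barriers.

Our starting point was the Poisson kernel, and we have not derived the result from classical trajectories. The series converges slowly for nearly opaque barriers, where an integral representation would be preferable. We have also not treated more than two leads.

The argument of Appendix B works for any exponent in the weight (\ref{weight}). This suggests that a similar formula exists for the symmetry classes of Andreev billiards.

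\section*{Appendix A}

We prove (\ref{trade}) for $\beta=1,4$. Represent quaternions by complex $2\times2$ matrices, and let $\tr$ be the ordinary trace. Then $\dagger$ is transposition with respect to a bilinear form, which is symmetric for real matrices and antisymmetric for quaternion ones. The channel space and the space on which $X$ acts are of opposite types, so their tensor product carries an antisymmetric form.

Let $\psi_i$ be a matrix of anticommuting variables, mapping the space of $X$ to the channel space of lead $i$. Let $\psi_i^\dagger$ be its transpose with respect to these forms. A Gaussian integral over $\psi_i$ gives a Pfaffian, so with a suitable normalization
\be\label{grass} F_{\Gamma_i}(X)=\int d\psi_i\,e^{\frac12\tr(\psi_i^\dagger\psi_i-u_iX)},\qquad u_i=\psi_i^\dagger\Gamma_i\psi_i.\ee
The matrix $u_i$ has commuting entries and the same symmetry as $X$. In the same way, (\ref{block}) is the integral over $\psi_1$ and $\psi_2$ of the two exponentials (\ref{grass}) multiplied by
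\be e^{i\,\tr(\psi_1^\dagger b^\dagger\psi_2\sigma)}=e^{C\,\tr(w^\dagger B)},\qquad B=\Gamma_2^{1/2}\psi_2\,\sigma\,\psi_1^\dagger\Gamma_1^{1/2}.\ee

The entries of $B$ commute, so applying $K_\mu(\nabla^\dagger\nabla)$ at $w=0$ replaces this factor by $CK_\mu(B^\dagger B)$. Moving one anticommuting matrix around the trace gives
\be \tr(B^\dagger B)^m=-\varepsilon^m\,\tr(\sigma u_1\sigma u_2)^m,\ee
where the sign $\varepsilon$ does not depend on $m$. One of these traces is over a quaternion matrix and counts eigenvalues twice. In both cases,
\be \Tr(B^\dagger B)^m=-\theta^{-1}\varepsilon^m\,\Tr(\sigma u_1\sigma u_2)^m.\ee

By the duality of Jack polynomials \cite{macdonald}, this substitution of power sums turns $K_\mu$ into a multiple of $\tilde K_{\mu'}$. So $K_\mu(B^\dagger B)=C\tilde K_{\mu'}(\sigma u_1\sigma u_2)$. Finally, under the integral (\ref{grass}), multiplication by $u_i$ is a multiple of the gradient with respect to $X$. This gives (\ref{trade}).

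\section*{Appendix B}

We prove (\ref{diag}) for $|\kappa|=n$ and $\ell(\kappa)\le k$. The forms $\B_\kappa$ are modelled on Shimura's operators on hermitian symmetric spaces \cite{shimura}, whose eigenvalues were identified with Okounkov's interpolation polynomials by Sahi and Zhang \cite{sahi}. We need them for a different weight, so we argue directly.

Let $\varrho=[\det X\det(1-X)]^a$. On $0<X<1$, define the differential operator $\R$ by
\be\label{parts} \int\B_\kappa(F,G)\,\varrho\,dX=\int G\,(\R F)\,\varrho\,dX\ee
for all smooth $G$ of compact support. Its coefficients are smooth in $X$ and polynomial in $a$, and it maps invariant functions to invariant functions.

We first show that $\R$ preserves symmetric polynomials. Use the real components of $X$ as coordinates. For a monomial $m$ in them, let $v_j(m)$ be the number of times the index $j$ occurs, counting $X_{jj}$ twice. At a diagonal point $X=x$,
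\be\label{mono} \B_\kappa(F,G)=\sum_{m,m'}c_{mm'}\prod_j\sigma_j^{v_j(m)}\;\partial^mF\,\partial^{m'}G,\ee
where $m$ and $m'$ have degree $n$. Only terms with $v_j(m)=v_j(m')$ for all $j$ occur, since the factors $\sigma$ in (\ref{B}) can be attached to either gradient. For invariant $F$, conjugation by diagonal sign matrices shows that $\partial^mF(x)=0$ unless every $v_j(m)$ is even. The prefactor is then the polynomial $\prod_j[x_j(1-x_j)]^{v_j/2}$.

By perturbation theory, the shift of the eigenvalue $x_j$ under $x\to x+\epsilon$ is a power series in $\epsilon$. Its coefficients are rational in the differences of eigenvalues, and each of its monomials has $v_j\ge2$. Hence, for invariant $G$, we have $\partial^{m'}G=\mathcal D_{m'}G$, where $\mathcal D_{m'}$ is a differential operator in the eigenvalues. It is homogeneous of degree $-n$, has order at most $v_j/2$ in $x_j$, and has poles only where two eigenvalues coincide. Integrating by parts in the eigenvalues, with $\hat\varrho=\varrho|\Delta|^{2/\theta}$, we find
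\be\label{Rx} \R F=\frac1{\hat\varrho}\sum_{m,m'}c_{mm'}\,\mathcal D_{m'}^{\,t}\Big(\hat\varrho\prod_j[x_j(1-x_j)]^{v_j/2}\,\partial^mF\Big),\ee
where $t$ denotes the formal adjoint.

For polynomial $F$ this is a symmetric rational function. It has no poles at $x_j=0$ or $x_j=1$, because at most $v_j/2$ derivatives act on $x_j$. It has no poles at coinciding eigenvalues either, because $\R F$ is smooth on $0<X<1$. So it is a polynomial. Rescaling $x$ in (\ref{Rx}) shows that, if $F$ is homogeneous of degree $d$, all terms of $\R F$ have degrees between $d-n$ and $d$.

Next, (\ref{parts}) holds for all symmetric polynomials $F,G$ when $a$ is large. There are no boundary terms, since $\varrho$ vanishes to high order while the derivatives of $\sigma$ grow at most like an inverse power of the distance to the boundary. Both sides are analytic for ${\rm Re}\,a>-1$, so the identity holds at $a=1/\theta-1$. As $\B_\kappa$ is symmetric, $\R$ is symmetric with respect to $\langle\cdot\rangle_x$. It therefore preserves the space $\mathcal H_d$ of symmetric polynomials of degree at most $d$ that are orthogonal to all those of lower degree.

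By (\ref{Rx}), the part of $\R$ that preserves the degree is obtained, up to sign, by replacing $\sigma$ with $X$ and $\varrho$ with $(\det X)^{2a}$. After this replacement, the two sides of (\ref{parts}), taken over the cone $X>0$, change by the same factor under $X\to HXH^\dagger$ for any invertible $H$. The resulting operator is thus an invariant differential operator on the cone, and the spherical polynomials $\tilde K_\eta$ are its eigenfunctions \cite{FKbook}. Call the eigenvalues $\Lambda_\eta$. Then $\R\J_\eta-\Lambda_\eta\J_\eta$ lies in $\mathcal H_{|\eta|}$ and has degree less than $|\eta|$, so it is zero. This is the first statement in (\ref{diag}).

For the second, we evaluate $\R\tilde K_\lambda$ at the origin. If $|\lambda|>n$ it vanishes, by the degree count above. Moreover, $\R F$ depends on $F$ only through derivatives $P(\partial)F$, with $P$ in the span of the polynomials $\tilde K_\kappa(HXH^\dagger)$. These annihilate $\tilde K_\lambda$ when $|\lambda|\le n$ and $\lambda\ne\kappa$, because different irreducible spaces of polynomials are orthogonal in the Fischer product \cite{FKbook}. So $(\R F)(0)=C\,[\tilde K_\kappa]F$ for every symmetric polynomial $F$. Taking $F=\J_\eta$ completes the proof.

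\section*{Appendix C}

In terms of the gradient with respect to $b$, Eq.~(\ref{G}) reads
\be G_{\nu\mu}=K_\mu(\Gamma_1\nabla_b^\dagger\Gamma_2\nabla_b)K_\nu(ZZ^\dagger)\big|_{b=0}.\ee
At fixed $\Gamma$, this is a homogeneous polynomial in $A$ of degree $2(|\nu|-n)$. It is even in each entry of $A$, since changing the sign of a column of $Z$ does not change $ZZ^\dagger$. So it is a polynomial in the reflection probabilities with no terms of degree less than $|\nu|-n$.

Under left and right multiplication by invertible matrices, polynomials in a complex matrix decompose into irreducible spaces labelled by partitions. The polynomial $K_\nu(ZZ^\dagger)$ lies in the space obtained by doubling the rows of $\nu$ in length for $\beta=1$, or in number for $\beta=4$. For $\beta=2$ it lies in the space $\nu$ with respect to each of $Z$ and $\bar Z$. The symbol of the operator $K_\mu(\Gamma_1\nabla_b^\dagger\Gamma_2\nabla_b)$ lies in the corresponding space for $\mu$. Differentiation is adjoint to multiplication, which by the Pieri rule only adds boxes. Hence $G_{\nu\mu}=0$ unless $\nu\supset\mu$.

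For the bound, replace $A$ by $sA$, with $s$ complex, and choose $\rho$ with $|s|^2\|\gamma\|<\rho<1$. Let the real components of $b$ vary in a small complex polydisc. Then all eigenvalues of the continuation of $ZZ^\dagger$ have modulus at most $\rho$. Since $K_\nu$ has nonnegative coefficients, Cauchy's estimate gives
\be |G_{\nu\mu}|\le C'\rho^{|\nu|}K_\nu(1^M),\ee
with $C'$ independent of $\nu$ and locally uniform in $s$. For $\ell(\nu)\le M$ we also have $|t_{\nu/\mu}|\le[z]_\nu$ with $z=2\theta M+1$. The series (\ref{main}) is therefore dominated by that of ${}_2F_1(z,z;c;\rho1^M)$, which converges for every $\rho<1$ \cite{gross,FKbook}.

\end{document}
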